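# A necessary and sufficient condition for the central limit theorem in the periodic Lorentz gas with infinite horizon

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider observables of the $\mathbb Z^d$-periodic Lorentz gas, $d=1,2$, whose Hölder norms on the cells are square summable. They need not be integrable or constant on cells. In infinite horizon we prove that their Birkhoff sums satisfy the central limit theorem, at the scale of the square root of the local time, if and only if the cell averages $\beta$ satisfy
$$\int_{[-\pi,\pi]^d}\frac{|\hat\beta(t)|^2}{|t|^2\log(e+1/|t|)}\,dt<\infty .$$
Under this condition we prove joint functional limit theorems and a law of the iterated logarithm. We also treat the flow and the finite horizon case, and we determine the optimal decay weights.

## 1. Introduction

### 1.1 Setting

Take a nonempty, locally finite, $\mathbb Z^2$-periodic family of bounded open convex obstacles in the plane, with disjoint closures and $C^3$ boundaries of nonvanishing curvature. A particle moves among them at unit speed with elastic reflections, in the plane ($d=2$) or in the tube $\mathbb R\times\mathbb T$ ($d=1$).

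The collision map $(M,T,\mu)$ is an extension of the Sinai billiard $(\bar M,\bar T,\bar\mu)$:
$$M=\bar M\times\mathbb Z^d,\qquad T(x,\ell)=(\bar Tx,\ell+\kappa(x)),\qquad \mu=\bar\mu\otimes\text{counting}.$$
The free path $\tau$ is bounded below, lies in $L^r(\bar\mu)$ for all $r<2$, and satisfies $|\kappa|\le C\tau$. We treat two cases.

* **Infinite horizon.** There are two nonparallel obstacle-free infinite strips if $d=2$, or one nonvertical strip if $d=1$. Put $L(s)=\log(e+s)$.
* **Finite horizon.** Put $L\equiv1$.

Let $\mathfrak a_n=\sqrt{nL(n)}$ and $\kappa_n=\sum_{j<n}\kappa\circ\bar T^j$. By [BSC, SV2],
$$\kappa_n/\mathfrak a_n\Rightarrow\mathcal N(0,\Sigma),\qquad \Sigma\text{ positive definite}.\tag{1}$$
By [Z], this holds under every probability absolutely continuous with respect to $\bar\mu$. Let $\Phi$ be the limiting density, and set
$$A(s)=\Phi(0)\int_1^{1+s}(rL(r))^{-d/2}\,dr,\qquad S_sf=\sum_{k<\lfloor s\rfloor}f\circ T^k .$$
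The function $A$ is regularly varying of index $\gamma=1-d/2$. In infinite horizon, $A(n)/\Phi(0)$ is asymptotic to $2\sqrt{n/\log n}$ if $d=1$ and to $\log\log n$ if $d=2$.

### 1.2 Previous results

In infinite horizon, the best result I know is due to Pène [P, Theorems 1.1, 1.3, 1.4]. She proves the functional limit theorem for $S_{nt}f/\sqrt{A(n)}$, jointly with an integrable observable, when $f(x,\ell)=\beta(\ell)$ is **constant on cells** and
$$\sum_\ell\beta(\ell)=0,\qquad \sum_\ell(1+|\ell|)^{(2-d+\varepsilon)/2}|\beta(\ell)|<\infty .\tag{2}$$
Her centered observables for the flow are the corresponding weighted collision counts.

Pène and Thomine [PT1] proved the one-time limit theorem for extensions of Gibbs–Markov maps, including steps of infinite variance and Hölder observables, with the weights in (2). For the planar gas with finite horizon, they treat Hölder observables in [PT2]. They obtain the functional theorem, for the map and the flow, with weight $|\ell|^\varepsilon$, and the one-time theorem with weight $(\log|\ell|)^{1/2+\varepsilon}$. Phalempin [Ph] studies nonstationary sums in the finite horizon tube. All these results give sufficient conditions for integrable observables.

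### 1.3 New results

Write $dt$ for normalized Lebesgue measure on $[-\pi,\pi]^d$. For $\beta\in\ell^2(\mathbb Z^d)$ put
$$\hat\beta(t)=\sum_\ell\beta(\ell)e^{-it\cdot\ell},\qquad \varrho(t)=|t|^2L(1/|t|),\qquad \mathcal E(\beta)=\int\frac{|\hat\beta(t)|^2}{\varrho(t)}\,dt .$$
We call $\mathcal E(\beta)$ the *energy* of $\beta$. Its square root satisfies the triangle inequality.

Regard $x,y\in\bar M$ as states in the zero cell of the planar gas. Let $\operatorname{dist}(x,y)$ be the larger of their distance and the distance between their next collision states.

**Definition.** For $f:M\to\mathbb R$ put $\mathbf f(x)=(f(x,\ell))_\ell$. We call $f$ *admissible* if there are $q>2$ and $\eta,C>0$ such that:

1. $\|\mathbf f\|_{\ell^2}\in L^q(\bar\mu)$.
2. For every $\varepsilon\in(0,1)$ there is a set $\Delta_\varepsilon$ with $\bar\mu(\Delta_\varepsilon)\le C\varepsilon^\eta$ such that $\|\mathbf f(x)-\mathbf f(y)\|_{\ell^2}\le C\varepsilon^\eta$ whenever $x,y\notin\Delta_\varepsilon$ and $\operatorname{dist}(x,y)\le\varepsilon$.

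For example, $f$ is admissible if $\sum_\ell\|f(\cdot,\ell)\|_{C^\eta}^2<\infty$. Jumps along finitely many fixed smooth curves are also allowed.

To describe the limits, define a process $\mathcal S$ as follows.

* If $d=1$, it is the subordinator with $\mathbb Ee^{-\lambda\mathcal S_s}=e^{-s\sqrt\lambda/\Gamma(3/2)}$.
* If $d=2$, then $\mathcal S_s=\sup\{y:(r,y)\in\mathcal P,\ r\le s\}$, where $\mathcal P$ is a Poisson process on $(0,\infty)^2$ of intensity $y^{-2}\,dr\,dy$.

Put $\mathcal L_t=\inf\{s:\mathcal S_s>t\}$. For $d=1$ this is Brownian local time, normalized to have mean $\sqrt t$. For $d=2$, $\mathcal L_t$ is exponential with mean $t$. Let $B$ be a standard Brownian motion independent of $\mathcal S$.

**Theorem 1.** *Let $f$ be admissible, and let $\beta(\ell)=\int f(x,\ell)\,d\bar\mu(x)$. The following are equivalent.*

* *(a) $\mathcal E(\beta)<\infty$.*
* *(b) $S_nf/\sqrt{A(n)}$ is tight under every probability $\nu\ll\mu$.*
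* *(c) $S_nf/\sqrt{A(n)}$ converges in law under every probability $\nu\ll\mu$.*

*When they hold, $\sigma^2=\lim_n\frac1n\int(S_nf)^2d\mu$ exists and is finite. Moreover, let $g\in L^1(\mu)$ and put*
$$\mathbf V_n(s)=\Big(\frac{S_sg}{A(n)},\frac{S_sf}{\sqrt{A(n)}}\Big),\qquad \mathbf V(t)=\Big(\mathcal L_t\int g\,d\mu,\ \sigma B_{\mathcal L_t}\Big).$$
*Then the following hold under every probability $\nu\ll\mu$.*

* *(i) If $d=1$, then $(\mathbf V_n(nt))_t\Rightarrow\mathbf V$ in $D([0,\infty),\mathbb R^2)$.*
* *(ii) If $d=2$, put $n_t=\exp((\log n)^t)$ in infinite horizon and $n_t=n^t$ in finite horizon. Then $(\mathbf V_n(n_t))_{t>0}$ converges to $\mathbf V$ in finite-dimensional distributions. Also, $(\mathbf V_n(nt))_t$ converges in law, uniformly on compact subsets of $(0,\infty)$, to the constant process $\mathbf V(1)$.*
* *(iii) If $\int g\,d\mu=1$, then almost surely*
$$\limsup_{n\to\infty}\frac{S_nf}{\sqrt{2S_ng\,\log\log S_ng}}=\sigma .$$

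The number $\sigma^2$ is the Cesàro sum of the Green–Kubo series $\sum_{k\in\mathbb Z}\int f\cdot f\circ T^k\,d\mu$, so it agrees with the variance in [P].

Condition (a) does not require integrability. It holds, for instance, if $\beta=0$, or if $\beta(\ell)=c(\ell+e_1)-c(\ell)$ for any $c\in\ell^2$.

Now let $(Y_s)$ be the flow, with invariant measure $d\mathfrak m=d\mu\,ds$, and let $\bar\tau=\int\tau\,d\bar\mu$. Let $\mathcal K_\ell$ be the set of states with position in $(\ell+[0,1)^d)\times\mathbb T^{2-d}$.

**Theorem 2.** *If $d=1$, assume that every vertical circle meets an obstacle. Let $F$ satisfy $\sum_\ell\|F|_{\mathcal K_\ell}\|_{C^\eta}^p<\infty$ for some $\eta\in(0,1]$ and $p\in[1,2)$. Then the equivalence in Theorem 1 and its conclusions (i)–(iii) hold for $F$, with $\mathfrak m$ in place of $\mu$ and with*
$$S_sF=\int_0^{\bar\tau s}F\circ Y_r\,dr,\qquad \beta(\ell)=\int_{\mathcal K_\ell}F\,d\mathfrak m .$$
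*The constant $\sigma$ is that of the collision observable $f=\int_0^\tau F\circ Y_r\,dr$.*

Define $w(\ell)=1$ for $|\ell|<16$, and otherwise by this table.

| | $d=1$ | $d=2$ |
|---|---|---|
| infinite horizon | $\sqrt{\lvert\ell\rvert/\log\lvert\ell\rvert}$ | $\sqrt{\log\log\lvert\ell\rvert}$ |
| finite horizon | $\sqrt{\lvert\ell\rvert}$ | $\sqrt{\log\lvert\ell\rvert}$ |

**Corollary 3.** *Condition (a) holds if $\sum w|\beta|<\infty$ and $\sum\beta=0$. The weight is optimal: if $w'\ge1$ and $\liminf_{|\ell|\to\infty}w'/w=0$, there is $\beta$ with $\sum w'|\beta|<\infty$ and $\sum\beta=0$ such that (b) fails for $f(x,\ell)=\beta(\ell)$.*

Thus we remove the restriction to cell-constant observables in [P] and replace (2) by the exact condition. In the plane, the weight $|\ell|^{\varepsilon/2}$ drops to $\sqrt{\log\log|\ell|}$, and we obtain a nonconstant limit process. The finite horizon statements improve the billiard results of [PT2]. As in [P], planar gases whose corridors are all parallel are not treated.

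**Sources of ideas.** We use Gordin's martingale approximation [G] and a forward–backward decomposition in the style of Lyons and Zheng [LZ]. The energy is an analogue of the $H^{-1}$ norm of Kipnis and Varadhan [KV]. Excursion decompositions were used for such problems in [CCFR, Th, PT1, PT2]. The nonlinear time scale in (ii) follows Kasahara and Kotani [KK].

## 2. The symbolic model

### 2.1 Input from billiard theory

Besides (1), we use the Young tower of the billiard [Y, C, SV1, SV2]; see also [MPT, §2] and [P, §3]. We state its properties on the natural extension of its base.

There are a countable alphabet $\mathcal A$, a probability $\mathbb P$ on $\Omega=\mathcal A^{\mathbb Z}$ invariant under the shift $\mathsf s$, an integer function $R=R(\omega_0)\ge1$, and a map $\pi:\Omega\to\bar M$ with the properties below. We write
$$\bar R=\mathbb ER,\qquad \langle h\rangle=\sum_{j<R}h\circ\bar T^j\circ\pi,\qquad \psi=\langle\kappa\rangle,$$
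and $R_k,\psi_k$ denote Birkhoff sums under $\mathsf s$.

**(Y1)** Every cylinder has positive probability. For some $\theta<1$ and all words $u,v,w$, possibly empty,
$$\Big|\log\frac{\mathbb P[uvw]\,\mathbb P[v]}{\mathbb P[uv]\,\mathbb P[vw]}\Big|\le C\theta^{|v|}.$$

**(Y2)** $R$ has exponential tails, $\pi\circ\mathsf s=\bar T^R\circ\pi$, and $\mathbb E\langle h\rangle=\bar R\int h\,d\bar\mu$.

**(Y3)** For $j<R$, $\kappa(\bar T^j\pi\omega)$ depends only on $(\omega_0,j)$. If $\omega_i=\omega_i'$ for $0\le i<k$, then
$$\operatorname{dist}(\bar T^j\pi\omega,\bar T^j\pi\omega')\le C\theta^{\min(j,R_k-j)}\qquad(0\le j<R_k).$$

**(Y4)** The values of $\psi$ generate $\mathbb Z^d$.

Property (Y1) is bounded distortion for a Gibbs–Markov map with full branches. The estimate in (Y3) combines forward contraction of stable leaves with backward contraction of unstable leaves.

Property (Y4) follows from the result of Szász and Varjú that the transfer operator of the tower, twisted by $e^{it\cdot\kappa}$, has spectral radius less than $1$ for $t\notin2\pi\mathbb Z^d$. Indeed, if $e^{it\cdot\psi}\equiv1$, then the function equal to $e^{it\cdot\kappa_j\circ\pi}$ on level $j$ is a fixed vector.

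Since $|\langle h\rangle|\le R\langle|h|^r\rangle^{1/r}$, property (Y2) and Hölder's inequality give
$$\|\langle h\rangle\|_{L^{r'}(\mathbb P)}\le C\|h\|_{L^r(\bar\mu)}\qquad(1\le r'<r).\tag{3}$$

### 2.2 Operators

Let $\mathcal F_n$ be generated by $(\omega_j)_{j<n}$. The *past* is $(\omega_j)_{j<0}$ and the *future* is $(\omega_j)_{j\ge0}$. Denote their laws by $\mathbb P^-$ and $\mathbb P^+$.

By (Y1), the ratios $\mathbb P[uv]/(\mathbb P[u]\mathbb P[v])$ converge uniformly and exponentially fast as $u$ and $v$ exhaust the past and the future. Hence
$$\mathbb P=\mathfrak p\cdot(\mathbb P^-\otimes\mathbb P^+),\qquad C^{-1}\le\mathfrak p\le C,\qquad |\mathfrak p(\omega)-\mathfrak p(\omega')|\le C\theta^k\tag{4}$$
whenever $\omega$ and $\omega'$ agree on $[-k,k)$.

Let $\mathcal B$ be the Banach space of bounded functions of the past whose oscillation, given the last $k$ symbols, is $O(\theta^k)$. By (4),
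$$\|\mathbb E(a|\mathcal F_0)\|_{\mathcal B}\le C\,\mathbb E|a|\qquad\text{if $a$ depends only on the future.}\tag{5}$$
Likewise, for $a=a(\omega_0)$, the operator $Q[a]h=\mathbb E(a\cdot h\circ\mathsf s\,|\,\mathcal F_0)$ has norm at most $C\mathbb E|a|$ on $\mathcal B$.

The operator $Q[1]$ is the transfer operator of the Gibbs–Markov shift on pasts. By [AD], its powers converge exponentially to $\mathbb E$. Also by [AD], if $|a|=1$ then $Q[a]$ is power bounded and has essential spectral radius less than $1$.

If $\epsilon=\mathbb E|a-1|$ is small, perturbation theory gives a simple eigenvalue $\lambda$, its projection $\Pi$, and an eigenfunction $h$ with $\mathbb Eh=1$, such that
$$Q[a]^n=\lambda^n\Pi+O(\vartheta^n),\qquad \|\Pi-\mathbb E\|+\|h-1\|_{\mathcal B}\le C\epsilon,\qquad \lambda=\mathbb Ea+O(\epsilon^2).\tag{6}$$
Here $\vartheta<1$ is uniform. The last estimate follows from $\lambda-\mathbb Ea=\mathbb E[(a-1)\cdot(h-1)\circ\mathsf s]$. Note that (4)–(6) use only (Y1).

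For $a=e^{it\cdot\psi}$ we write $Q_t,\lambda_t,\Pi_t,h_t$. In this case $\epsilon\le C|t|$, so (6) holds for $|t|<\delta$, with $\delta$ small.

**Lemma 4.** *Let $\varrho_0(t)=\frac12\bar R\,(t\cdot\Sigma t)\,L(|t|^{-2})$. Then $1-\lambda_t\sim\varrho_0(t)$ as $t\to0$. For all nonzero $t\in[-\pi,\pi]^d$, the operator $I-Q_t$ is invertible and*
$$\mathbb E|e^{it\cdot\psi}-1|^2\asymp|1-\mathbb Ee^{it\cdot\psi}|\asymp\varrho(t).\tag{7}$$

*Proof.* We have $\psi_n=\kappa_{R_n}\circ\pi$, and $\operatorname{Var}R_n=O(n)$ by exponential mixing. The function $\kappa$ is integrable and centered. So for fixed $K$, stationarity and the ergodic theorem give
$$\max_{|j-n\bar R|\le K\sqrt n}|\kappa_j-\kappa_{\lfloor n\bar R\rfloor}|=o(\sqrt n)\quad\text{in probability.}$$
Since $\pi_*\mathbb P\ll\bar\mu$, (1) yields $\psi_n/\mathfrak a_n\Rightarrow\mathcal N(0,\bar R\Sigma)$.

By (6), $\lambda_{u/\mathfrak a_n}^n\to e^{-\bar R\,u\cdot\Sigma u/2}$ locally uniformly in $u$, and the continuous logarithms converge too. Choosing $n=n(t)$ with $\mathfrak a_n|t|\to1$ gives $1-\lambda_t\sim\varrho_0(t)$.

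In infinite horizon, (6) then gives $1-\mathbb Ee^{it\cdot\psi}\sim\varrho_0(t)$. In finite horizon, $\psi$ is centered and square integrable, with nondegenerate covariance by (Y4). This proves (7) near $0$. Away from $0$, it follows from (Y4) and continuity.

If $I-Q_t$ is not invertible, then $Q_th=h$ for some $h\ne0$. The function $e^{it\cdot\psi}h\circ\mathsf s$ has the same $L^2$ norm as its conditional expectation $h$, so it equals $h$. By continuity this holds everywhere, and $|h|$ is constant by ergodicity. Evaluating at constant sequences gives $e^{it\cdot\psi}\equiv1$, so $t=0$. ∎

### 2.3 Excursions

On $\mathcal X=\Omega\times\mathbb Z^d$, let $m=\mathbb P\otimes\text{counting}$ and $G(\omega,\ell)=(\mathsf s\omega,\ell+\psi(\omega))$. Put
$$x_k=G^k(\omega,0),\qquad \varphi=\min\{k\ge1:\psi_k=0\},\qquad \Theta=\mathsf s^\varphi,\qquad \varphi_j=\sum_{i<j}\varphi\circ\Theta^i .$$

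**Lemma 5.** *Almost surely $\varphi<\infty$. As $s\to\infty$,*
$$\mathbb E(1-e^{-\bar R\varphi/s})\sim\frac{\bar R}{\Gamma(1+\gamma)A(s)}.\tag{8}$$

*Proof.* For $z>0$ let
$$\mathcal R_z=\sum_{k\ge0}e^{-zk}\,\mathbb P(\psi_k=0|\mathcal F_0)=\int(I-e^{-z}Q_t)^{-1}1\,dt .$$
By Lemma 4 and compactness, the region $|t|\ge\delta$ contributes $O(1)$ as $z\to0$. So does the remainder in (6).

For $|u|<\delta\mathfrak a_k$, Lemma 4 gives $|\lambda_{u/\mathfrak a_k}|^k\le e^{-c|u|^2/L(|u|)}$. By dominated convergence,
$$\int_{|t|<\delta}\lambda_t^k\,\Pi_t1\,dt\sim\bar R^{-d/2}\Phi(0)\,\mathfrak a_k^{-d},$$
uniformly on $\Omega$. Karamata's Abelian theorem then gives $\mathcal R_z\sim\bar R^{-d/2}\Gamma(1+\gamma)A(1/z)\to\infty$, again uniformly.

Decomposing at the first return,
$$\mathcal R_z=1+\mathbb E(1_{\varphi<\infty}\,e^{-z\varphi}\,\mathcal R_z\circ\Theta\,|\,\mathcal F_0).$$
Dividing by $A(1/z)$ and letting $z\to0$ shows that $\varphi<\infty$ almost surely. The first return map $\Theta$ is therefore invertible and preserves $\mathbb P$. Taking expectations gives $\mathbb E[(1-e^{-z\varphi})\mathcal R_z\circ\Theta]=1$. Now put $z=\bar R/s$. ∎

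Code $\Theta$ by its sequence of excursion words. A cylinder of this coding is the cylinder of the concatenated word, so the coding satisfies (Y1). Hence (4)–(6) apply to it, and $\Theta$ is ergodic.

By recurrence, the semigroup generated by the values of $\psi$ is a group, and by (Y4) it is $\mathbb Z^d$. Thus all sites communicate, and $G$ is conservative and ergodic. Kac's formula reads
$$\mathbb E\sum_{k<\varphi}h(x_k)=\int h\,dm .\tag{9}$$
In particular, $h^*:=\max_{0\le k\le\varphi}|h(x_k)|$ lies in $L^2(\mathbb P)$ whenever $h\in L^2(m)$.

## 3. Martingale approximation

For functions on $\mathcal X$, expectations are taken in $\omega$ with $\ell$ fixed, and Fourier transforms are taken in $\ell$. The norm $\|\cdot\|$ is that of $L^2(m)$. We have
$$\widehat{h\circ G}(t)=e^{it\cdot\psi}\,\hat h(t)\circ\mathsf s,\qquad \mathbb E(h\circ G^j|\mathcal F_{i+j})=\mathbb E(h|\mathcal F_i)\circ G^j\quad(i,j\ge0).\tag{10}$$

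A *martingale difference* is an $\mathcal F_1$-measurable $D\in L^2(m)$ with $\mathbb E(D|\mathcal F_0)=0$. For such $D$, the sums $\sum_{k<n\wedge\varphi}D(x_k)$ form a martingale. By (9) and Doob's inequality, its limit $Z=\sum_{k<\varphi}D(x_k)$ satisfies
$$\mathbb E(Z|\mathcal F_0)=0,\qquad \mathbb E|Z|^2=\|D\|^2,\qquad \mathbb E\max_{n\le\varphi}\Big|\sum_{k<n}D(x_k)\Big|^2\le4\|D\|^2.\tag{11}$$

Call $\phi\in L^2(m)$ *regular* if $\|\phi-\mathbb E(\phi|\omega_{-k},\dots,\omega_{k-1})\|$ decays exponentially in $k$.

Let $\mathcal U$ be the space of functions $U$ supported in $\{|t|<\delta\}$ with $\int\varrho|U|^2dt<\infty$. For $U\in\mathcal U$ define
$$u_U(\ell)=\int(e^{it\cdot\ell}-1)\,U(t)\,dt .$$
The integral converges because $|t|U\in L^2$. The function $u_U$ may be unbounded. However, $u_U\circ G-u_U$ has Fourier transform $(e^{it\cdot\psi}-1)U$, so it lies in $L^2(m)$ by (7).

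**Proposition 6.** *Let $\phi$ be regular, and suppose that $b=\mathbb E\phi$ has finite energy. Then*
$$\phi=D+\chi-\chi\circ G,\qquad \chi=u_U+v,$$
*where $D$ is a martingale difference, $U\in\mathcal U$ and $v\in L^2(m)$.*

*If $\phi=b$ and $\hat b$ is supported in $\{|t|<\delta\}$, one can take $U=\alpha\hat b$, where $\alpha(t)=\mathbb E(\Pi_t1)/(1-\lambda_t)\sim1/\varrho_0(t)$.*

*Proof. Step 1: reduction to a function of the past.* Write $\phi=\sum_{k\ge1}\phi_k$, where $\phi_k$ depends only on $\ell,\omega_{-k},\dots,\omega_{k-1}$ and $\|\phi_k\|$ decays exponentially. The function $\phi_k\circ G^k$ depends only on $\ell,\omega_0,\dots,\omega_{2k-1}$. Put
$$\phi_k'=\mathbb E(\phi_k\circ G^k|\mathcal F_0),\qquad \phi'=\sum_k\phi_k' .$$
Expanding in martingale increments and using (10), we get
$$\phi_k\circ G^k-\phi_k'=\sum_{j<2k}D_{k,j}\circ G^j,$$
with martingale differences satisfying $\|D_{k,j}\|\le\|\phi_k\|$. Any $h\circ G^j-h$ is the coboundary of a function of norm at most $j\|h\|$. Since $\sum k^2\|\phi_k\|<\infty$, the difference $\phi-\phi'$ is a martingale difference plus the coboundary of an $L^2(m)$ function.

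Let $\mathfrak n(t)=\sum_kk\|\hat\phi_k(t)\|_{L^2(\mathbb P)}$. By Parseval's identity, $\mathfrak n\in L^2(dt)$. By (7), $\|e^{it\cdot\psi_k}-1\|_{L^2(\mathbb P)}\le Ck\sqrt{\varrho(t)}$. Together with (5) and (10), this gives
$$\|\widehat{\phi'}(t)\|_{\mathcal B}\le C\mathfrak n(t),\qquad |\mathbb E\widehat{\phi'}(t)-\hat b(t)|\le C\sqrt{\varrho(t)}\,\mathfrak n(t).$$

*Step 2: the Poisson equation.* For $|t|<\delta$, define $c(t)$ by $\Pi_t\widehat{\phi'}(t)=c(t)h_t$, and put $U=c/(1-\lambda_t)$. For $|t|\ge\delta$, put $c=U=0$ and $h_t=1$. By (6), $|c|\le|\hat b|+C\sqrt\varrho\,\mathfrak n$. Hence $U\in\mathcal U$.

By (6) and Lemma 4, the equation
$$(I-Q_t)r_t=\widehat{\phi'}(t)-c(t)h_t$$
has a solution, measurable in $t$, with $\|r_t\|_{\mathcal B}\le C\mathfrak n(t)$. Define $v$ by $\hat v(t)=U(t)(h_t-1)+r_t$. Since $\|h_t-1\|_{\mathcal B}\le C|t|$, we have $v\in L^2(m)$.

The function $\chi=u_U+v$ is $\mathcal F_0$-measurable, and $\chi-\chi\circ G\in L^2(m)$. The Fourier transform of $\mathbb E(\chi-\chi\circ G|\mathcal F_0)$ is
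$$(I-Q_t)(Uh_t+r_t)=\widehat{\phi'}(t).$$
So $\phi'-\chi+\chi\circ G$ is a martingale difference.

For the last assertion, apply Step 2 directly to $\phi'=b$. ∎

When $\phi$ is real, we take real parts in this decomposition. The next lemma controls its unbounded part.

**Lemma 7.** *If $U\in\mathcal U$, then $u_U^*\in L^2(\mathbb P)$.*

*Proof.* The map $G^{-1}$ is an extension of the same kind, with symbols $\omega_{-1-j}$ and step $-\psi$. It satisfies (Y1), (Y4) and the same central limit theorem, so Proposition 6 applies to it too.

Let $\alpha^+$ and $\alpha^-$ be the two multipliers. Both are asymptotic to $1/\varrho_0$, so we may fix $\delta$ such that $|\alpha^++\alpha^-|\asymp1/\varrho$ on $\{|t|<\delta\}$. Define $b$ by $\hat b=U/(\alpha^++\alpha^-)$. It has finite energy, and therefore
$$b=D^++\chi^+-\chi^+\circ G=D^-+\chi^--\chi^-\circ G^{-1},$$
where $D^\pm$ is a martingale difference for $G^{\pm1}$.

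Put $\xi=\chi^++\chi^--b$. By the choice of $b$, we have $\xi-u_U\in L^2(m)$. The two decompositions give $\xi\circ G-\xi=D^+-D^-\circ G$, so
$$\xi(x_n)-\xi(x_0)=\sum_{k<n}D^+(x_k)-\sum_{k=1}^nD^-(x_k).$$
The maximum of the first sum over $n\le\varphi$ is in $L^2$ by (11).

The second sum is bounded by $2\max_{n\le\varphi}|\sum_{n<k\le\varphi}D^-(x_k)|$. These are the partial sums along the $G^{-1}$-excursion starting from $(\Theta\omega,0)$. Since $\Theta$ preserves $\mathbb P$, their maximum is in $L^2$ by (11) applied to $G^{-1}$.

Finally, $u_U(0)=0$ and $(\xi-u_U)^*\in L^2$. ∎

Set $Z_j=Z\circ\Theta^j$, with $Z$ as in (11). For any $W\in L^2(\mathbb P)$ we have $W\circ\Theta^j=o(\sqrt j)$ almost surely. So under the hypotheses of Proposition 6, Lemma 7 and (11) give
$$\max_{\varphi_j\le n\le\varphi_{j+1}}\Big|\sum_{k<n}\phi(x_k)-\sum_{i<j}Z_i\Big|=o(\sqrt j)\quad\text{almost surely.}\tag{12}$$

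**Lemma 8.** *Let $f$ be admissible. Put $\phi(\omega,\ell)=\sum_{j<R}f(T^j(\pi\omega,\ell))$ and $b=\mathbb E\phi$. Define $\phi^\#$ in the same way from $|f|$. Then $\phi$ is regular,*
$$\int R\,(\phi^\#)^2\,dm<\infty,\qquad\text{and}\qquad \mathcal E(b-\bar R\beta)<\infty .$$

*Proof.* Translations are isometries of $\ell^2$, so $\|\phi^\#(\omega,\cdot)\|_{\ell^2}\le\langle\|\mathbf f\|_{\ell^2}\rangle$. By (3), the right side is in $L^{q'}$ for some $q'>2$. Hölder's inequality gives the integrability claim.

Let $\omega'$ be a conditionally independent copy of $\omega$ given the coordinates in $[-k,k)$. By (Y3), the points $\bar T^j\pi\omega$ and $\bar T^j\pi\omega'$ are within distance $\varepsilon=C\theta^k$ for $j<R$, and they have the same cell displacements. The probability that one of them lies in $\Delta_\varepsilon$ is at most $2\bar R\bar\mu(\Delta_\varepsilon)$. Outside this event,
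$$\|\phi(\omega,\cdot)-\phi(\omega',\cdot)\|_{\ell^2}\le CR\varepsilon^\eta .$$
On the exceptional event, use Hölder's inequality and the $L^{q'}$ bound. The mean square of the difference thus decays exponentially, which proves regularity.

Finally,
$$\hat b(t)-\bar R\hat\beta(t)=\mathbb E\sum_{j<R}(e^{it\cdot\kappa_j\circ\pi}-1)\,\hat f(t)(\bar T^j\pi\omega).$$
Since $\varrho(t)\ge|t|^2$, Minkowski's inequality and Parseval's identity give
$$\mathcal E(b-\bar R\beta)^{1/2}\le\mathbb E\big[\langle|\kappa|\rangle\,\langle\|\mathbf f\|_{\ell^2}\rangle\big].$$
This is finite, because the first factor is in $L^r$ for every $r<2$ and the second is in $L^{q'}$. ∎

## 4. Finite energy implies the limit theorems

Assume (a). By Lemma 8, Proposition 6 applies to $\phi$. The variables $Z_j$ are stationary ergodic martingale differences for the filtration $\mathcal G_j=\Theta^{-j}\mathcal F_0$. Define $\sigma^2=\mathbb EZ^2/\bar R$. We identify this constant in §4.3.

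### 4.1 Asymptotic independence

**Lemma 9.** *Let $0=s_0<\dots<s_r$ and $\xi_k\in\mathbb R$. Let $z_k=z_k(N)\ge0$ satisfy $N\,\mathbb E(1-e^{-z_k\varphi})\to c_k<\infty$ as $N\to\infty$. For $Ns_{k-1}\le j<Ns_k$ put*
$$\zeta_j=\exp\big(i\xi_kZ_j/\sqrt N-z_k\,\varphi\circ\Theta^j\big).$$
*Then, for every probability $\mathbb P'\ll\mathbb P$,*
$$\mathbb E'\prod_j\zeta_j\to e^{-\Lambda},\qquad \Lambda=\sum_k(s_k-s_{k-1})\big(\tfrac12\xi_k^2\,\mathbb EZ^2+c_k\big).$$

*Proof.* Fix $k$, and write $e_N=e^{i\xi_kZ/\sqrt N}$ and $a_N=1-e^{-z_k\varphi}$. Then
$$1-e_N(1-a_N)=(1-e_N)+a_N+(e_N-1)a_N .$$
We treat the three terms in turn.

* Since $\mathbb E(Z|\mathcal F_0)=0$, we have $N\mathbb E(1-e_N|\mathcal F_0)\to\frac12\xi_k^2\mathbb E(Z^2|\mathcal F_0)$ in $L^1$.
* By (5) for the excursion coding, $N\mathbb E(a_N|\mathcal F_0)$ is bounded in the space $\mathcal B$ of that coding. Its covariances along $\Theta$ therefore decay exponentially, uniformly in $N$. Its mean tends to $c_k$.
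* Since $a_N\to0$ pointwise,
$$\mathbb E|(e_N-1)a_N|\le|\xi_k|N^{-1/2}(\mathbb EZ^2a_N)^{1/2}(\mathbb Ea_N)^{1/2}=o(1/N).$$

Put $\delta_j=\mathbb E(1-\zeta_j|\mathcal G_j)$. These facts and the ergodic theorem give $\sum_j\delta_j\to\Lambda$ in probability. We also have
$$|\delta_j|\le CN^{-1}\big(1+\mathbb E(Z^2|\mathcal F_0)\circ\Theta^j\big).$$
So almost surely $\max_j|\delta_j|\to0$ and $\limsup\sum_j|\delta_j|\le C'$, for a constant $C'$. Hence $\prod_j(1-\delta_j)\to e^{-\Lambda}$ in probability.

Stop the product $\prod_j\zeta_j/(1-\delta_j)$ just before the first $j$ with $|\delta_j|>1/2$ or $\sum_{i\le j}|\delta_i|>C'+1$. This rule is predictable, and it takes effect with probability tending to $0$. The stopped product is a martingale, bounded uniformly in $N$, whose value at any fixed index tends to $1$.

Its terminal value $\mathcal M_N$ therefore satisfies $\mathbb E(h\mathcal M_N)\to\mathbb Eh$ for every integrable $\mathcal G_j$-measurable $h$. By density this holds for all $h\in L^1$. Take $h=d\mathbb P'/d\mathbb P$. ∎

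### 4.2 Proof of (i)–(iii)

Give the tower $\{(\omega,\ell,j):0\le j<R\}$ over $G$ the measure $\bar R^{-1}m\otimes\text{counting}$. By (Y2), the map $(\omega,\ell,j)\mapsto T^j(\pi\omega,\ell)$ is a measure-preserving factor map onto $(M,T,\mu)$.

Lift the density of $\nu$ to the tower, and follow the orbit until it first reaches a point $(\omega,0,0)$. The law $\mathbb P'$ of this $\omega$ is absolutely continuous with respect to $\mathbb P$. Let $\mathsf t_j$ be the time of the $j$th subsequent return to $\Omega\times\{0\}\times\{0\}$, and let $J(s)=\#\{j\ge1:\mathsf t_j\le s\}$. Almost surely,
$$\mathsf t_j\sim\bar R\varphi_j,\qquad S_sg=\Big(\bar R\int g\,d\mu+o(1)\Big)J(s),\qquad S_sf=\sum_{j<J(s)}Z_j+o\big(\sqrt{J(s)}\big).\tag{13}$$
The first two relations follow from the ergodic theorem and (9). The third follows from (12), because an unfinished tower column contributes at most $\phi^\#$, and $(\phi^\#)^*\in L^2$.

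Stout's theorem [St] for stationary ergodic square-integrable martingale differences states that
$$\limsup_n\frac{\sum_{j<n}Z_j}{\sqrt{2n\log\log n}}=(\mathbb EZ^2)^{1/2}\quad\text{almost surely.}$$
With (13), this proves (iii).

Put $N=A(n)/\bar R$ and $W_N(s)=(\bar RN)^{-1/2}\sum_{j<Ns}Z_j$. By the invariance principle for such martingale differences [B, §18], $W_N\Rightarrow\sigma B$ under $\mathbb P$. So $(W_N)$ is tight, with continuous limit points, under $\mathbb P'$ as well. By (13), it remains to find the joint limit of $W_N$ and $J/N$ and to compose the two.

*Case $d=1$.* For $z=\lambda\bar R/n$, (8) gives $N\mathbb E(1-e^{-z\varphi})\to\sqrt\lambda/\Gamma(3/2)$. By Lemma 9,
$$\big(W_N(s),\ \mathsf t_{\lceil Ns\rceil}/n\big)_s\longrightarrow(\sigma B,\mathcal S)$$
in finite-dimensional distributions, with independent components.

The events $\{J(nt)\ge Ns\}$ and $\{\mathsf t_{\lceil Ns\rceil}\le nt\}$ coincide. Hence $(J(nt)/N)_t$ converges to $\mathcal L$ in finite-dimensional distributions, jointly with $W_N$. These processes are monotone and $\mathcal L$ is continuous, so the convergence holds for the locally uniform topology. This proves (i).

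*Case $d=2$.* Here $A$ is slowly varying, $A(n_y)\sim yA(n)$, and $n_{y'}/n_y\to0$ for $y'<y$. Take $y_1,\dots,y_r\in(0,\infty]$ and $z_k=\bar R\sum_{i\ge k}1/n_{y_i}$, with $n_\infty=\infty$. By (8), $c_k=1/\min_{i\ge k}y_i$.

Lemma 9 and Lévy's continuity theorem give
$$\mathbb E'\Big[\Xi(W_N)\exp\Big(-\sum_k\frac{\bar R\varphi_{\lceil Ns_k\rceil}}{n_{y_k}}\Big)\Big]\to\mathbb E\,\Xi(\sigma B)\ \mathbb P(\mathcal S_{s_k}\le y_k\ \forall k)$$
for every bounded continuous $\Xi\ge0$ depending on the values at $s_1,\dots,s_r$. By (13), we may replace $\bar R\varphi_j$ by $\mathsf t_j$ here.

Uniformly in $x\ge0$,
$$e^{-x/n_{y-\varepsilon}}-o(1)\le1_{x\le n_y}\le e^{-x/n_{y+\varepsilon}}+o(1).$$
The limit above is continuous in the $y_k$. We may therefore replace the exponential by the indicator of $\{J(n_{y_k})\ge Ns_k\ \forall k\}$. Thus $(J(n_y)/N)_y$ converges to $\mathcal L$ in finite-dimensional distributions, jointly with $W_N\Rightarrow\sigma B$, and the limits are independent. This proves the first part of (ii).

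For $t$ in a compact subset of $(0,\infty)$ and $n$ large, we have $J(n_{1-\varepsilon})\le J(nt)\le J(n_{1+\varepsilon})$. Since $\mathcal L$ is almost surely continuous at $1$, the second part of (ii) follows.

In both dimensions we have also shown the following fact, which does not involve $f$:
$$J(s)/A(s)\ \text{converges in law to a strictly positive random variable.}\tag{14}$$

### 4.3 The variance

We work on the tower and extend functions on $\mathcal X$ by zero off the base. The lift of $f$ differs from $\phi$ by the coboundary of a function bounded by $\phi^\#$ on each column. That function is in $L^2$ by Lemma 8.

The iterates of $D$ under the tower map are orthogonal. Indeed, $\int D\,1_{R_k=n}\,D\circ G^k\,dm=0$ for $k\ge1$, because $D\,1_{R_k=n}$ is $\mathcal F_k$-measurable. So the $n$th Birkhoff sum of $D$ has squared norm $n\|D\|^2/\bar R=n\sigma^2$.

It remains to show that the $n$th Birkhoff sum of $\chi-\chi\circ G$ has squared norm $o(n)$. This sum vanishes if the base is not visited during $[0,n)$. Otherwise it equals $\chi(x')-\chi(Gx'')$, where $x'$ and $x''$ are the first and last visits. The image measures of $x'$ and $x''$ have $m$-densities $\min(n,R\circ\mathsf s^{-1})/\bar R$ and $\min(n,R)/\bar R$. Hence $v$ contributes $o(n)$, by dominated convergence.

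The number of visits is at most $n$ and does not depend on $\ell$. By Parseval's identity and (4), the contribution of $u_U$ is therefore at most
$$C\int|U(t)|^2\ \mathbb E\max_{k\le n}|e^{it\cdot\psi_k}-1|^2\,dt .$$
Consider the martingale $M_k=\lambda_t^{-k}e^{it\cdot\psi_k}h_t\circ\mathsf s^k$. If $n\varrho(t)\le1$, then
$$\mathbb E|M_n-M_0|^2=(|\lambda_t|^{-2n}-1)\,\mathbb E|h_t|^2\le Cn\varrho(t),$$
and $|e^{it\cdot\psi_k}-1|\le|M_k-M_0|+C|t|+Cn\varrho(t)$ for $k\le n$. By Doob's inequality, the contribution of $u_U$ is at most $C\int|U|^2\min(1,n\varrho)\,dt$. This is $o(n)$ by dominated convergence.

So (a) implies all the other assertions of Theorem 1. Clearly (c) implies (b).

## 5. Tightness implies finite energy

Assume (b). By Lemma 8, it suffices to prove $\mathcal E(b)<\infty$. Let
$$X=\sum_{k<\varphi}b(\psi_k),\qquad X_j=\sum_{i<j}X\circ\Theta^i .$$
Note that $X$ depends only on the first excursion word.

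**Step 1: $X_j/\sqrt j$ is tight.** With the flow in mind, write $H=R$, with Birkhoff sums $H_k$. We use the following property:
$$H\ge c>0,\qquad |H_k(\omega)-H_k(\omega')|\le C\ \text{ if }\omega,\omega'\text{ agree on }[0,k).\tag{15}$$
Start the orbit at $(\pi\omega,0)$, so that $\mathsf t_j=H_{\varphi_j}$. Put
$$I(s,\omega)=\sum_{k\ge0:\ H_{k+1}\le s}b(\psi_k).$$

The function $\phi-b$ is regular and has zero averages, so (12) applies to it. Together with (14) and the martingale maximal inequality, this shows that $(S_sf-I(s))/\sqrt{A(s)}$, $s\ge1$, is tight. By (b), $I(s)/\sqrt{A(s)}$ is tight too.

On the event $\{\mathsf t_j\le n\}$,
$$X_j=I(n,\omega)-I(n-\mathsf t_j,\Theta^j\omega).$$
Since $b$ is bounded, (15) shows that $I(s,\omega)$ changes by $O(1)$ if we change the past of $\omega$, or change $s$ by $O(1)$. Given the first $j$ excursion words, $\mathsf t_j$ is determined up to $O(1)$. By (4), the conditional law of the future of $\Theta^j\omega$ is at most $C\mathbb P^+$. Therefore
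$$\mathbb P(|X_j|>2y+C)\le\mathbb P(\mathsf t_j>n)+C\sup_{s\le n}\mathbb P(|I(s)|>y).$$
Take $n=A^{-1}(Kj)$ and $y=K'\sqrt j$. By (14), the first term is small for large $j$ if $K$ is large. The second is then small if $K'$ is large.

**Step 2: $X\in L^2$ and $\mathbb EX=0$.** Apply (6) to the excursion coding with $a=e^{i\xi X}$. Call the eigenvalue $\lambda(\xi)$; it is continuous near $0$.

By Step 1 and (6), there is $\xi_0>0$ such that $|\lambda(\xi)^j-1|\le1/2$ for large $j$ and $|\xi|\le\xi_0/\sqrt j$. By continuity in $\xi$, we get $|j\log\lambda(\xi)|\le1$ on this interval. Hence $|1-\lambda(\xi)|\le C\xi^2$.

For any $K$, (6) and the Cauchy–Schwarz inequality now give
$$\begin{aligned}|1-\mathbb Ee^{i\xi X}|&\le C\xi^2+C(\mathbb E|e^{i\xi X}-1|)^2\\&\le C(1+2K^2)\xi^2+4C\,\mathbb P(|X|>K)\,|1-\mathbb Ee^{i\xi X}| .\end{aligned}$$
For large $K$ the last term can be absorbed on the left, so $\mathbb Ee^{i\xi X}=1+O(\xi^2)$. Fatou's lemma gives $X\in L^2$, and then $\mathbb EX=0$.

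**Step 3: construction of a potential.** Let $\varsigma=\min\{k\ge0:\ell+\psi_k=0\}$, and set
$$V(\omega,\ell)=\sum_{k<\varsigma}b(\ell+\psi_k).$$
This function depends only on $\ell$ and the future. It satisfies $V\circ G=V-b+1_{\ell=0}X$.

Each $V(\cdot,\ell)$ is in $L^2(\mathbb P)$. To see this for $\ell\ne0$, choose a word of some length $k$ that leads from $0$ to $\ell$ without returning to $0$. On its cylinder, $X$ equals a constant plus $V(\mathsf s^k\omega,\ell)$. Now use (4) and Step 2.

Put $\chi=\mathbb E(V|\mathcal F_0)$ and
$$D=\mathbb E(V\circ G|\mathcal F_1)-\mathbb E(V\circ G|\mathcal F_0)=\chi\circ G-\chi+b-1_{\ell=0}\,\mathbb E(X|\mathcal F_0).\tag{16}$$
On $\{k<\varphi\}$ we have $X=\sum_{i\le k}b(\psi_i)+(V\circ G)(x_k)$. So the increments of the martingale $\mathbb E(X|\mathcal F_k)$ are $1_{k<\varphi}D(x_k)$. By (9),
$$\|D\|^2\le\mathbb EX^2<\infty .$$
In the same way, $V-\chi=\sum_k1_{k<\varsigma}\,D\circ G^k$ in $L^2(\mathbb P)$, for each $\ell$.

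Let $u=\mathbb EV$, a function of $\ell$ alone, and let $v=\chi-u$. By (4), $\mathbb E(\mathfrak p^{-1}|\mathcal F_0)=1$ and $\mathbb E(\mathfrak p^{-1}V|\mathcal F_0)=u$. Hence
$$-v=\mathbb E\big(\mathfrak p^{-1}(V-\chi)\,\big|\,\mathcal F_0\big)=\sum_{k\ge0}\mathbb E\Big(\big(\mathfrak p^{-1}-\mathbb E(\mathfrak p^{-1}|\mathcal F_k)\big)\,1_{k<\varsigma}\,D\circ G^k\,\Big|\,\mathcal F_0\Big).$$
Again by (4), $|\mathfrak p^{-1}-\mathbb E(\mathfrak p^{-1}|\mathcal F_k)|\le C\theta^k$. Thus $\|v\|\le C\|D\|$. It now follows from (16) that $u\circ G-u\in L^2(m)$.

**Step 4: the energy bound.** Write $\nabla_yu=u(\cdot+y)-u$. The set of $y$ with $\nabla_yu\in\ell^2$ is a subgroup containing every value of $\psi$. By (Y4), it is $\mathbb Z^d$.

The identity $\nabla_y\nabla_{e_1}u=\nabla_{e_1}\nabla_yu$ gives
$$\widehat{\nabla_yu}=(e^{it\cdot y}-1)\,U,\qquad U:=\widehat{\nabla_{e_1}u}\,/(e^{it_1}-1).$$
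By (7), $\int\varrho|U|^2dt\asymp\|u\circ G-u\|^2<\infty$.

Take expectations in (16), using $\mathbb EX=0$, and then take Fourier transforms:
$$\hat b(t)=(1-\mathbb Ee^{it\cdot\psi})\,U(t)+\mathbb E\big[(1-e^{it\cdot\psi})\,\hat v(t)\circ\mathsf s\big].$$
By (7) and the Cauchy–Schwarz inequality,
$$\mathcal E(b)\le C\int\varrho|U|^2dt+C\|v\|^2<\infty .$$
This completes the proof of Theorem 1. ∎

## 6. The flow

We prove Theorem 2. We may assume $1<p<2$. Let $F_\ell=F(\cdot+\ell)|_{\mathcal K_0}$ and $a_\ell=\|F_\ell\|_{C^\eta}$.

For $x\in\bar M$ and $0\le s<\tau(x)$, write $Y_s(x,0)=y(x,s)+c(x,s)$ with $y\in\mathcal K_0$ and $c\in\mathbb Z^d$. Then $|c|\le C\tau$, and
$$f(x,\ell)=\int_0^{\tau(x)}F_{\ell+c(x,s)}(y(x,s))\,ds .$$
Define $f^\#$ in the same way from $|F|$.

**Moments.** A single flight spends a bounded time in each $\mathcal K_\ell$. This is clear if $d=2$. If $d=1$, arbitrarily long stays would give, by compactness, a vertical circle meeting no obstacle.

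Let $1/r=3/2-1/p<1$. The sequence of times that one flight spends in the sets $\mathcal K_\ell$ has $\ell^r$ norm at most $C\tau^{1/r}$. Young's convolution inequality gives
$$\|f^\#(x,\cdot)\|_{\ell^2}\le C\|a\|_{\ell^p}\,\tau(x)^{1/r}.$$
The right side is in $L^q(\bar\mu)$ for some $q>2$.

**Regularity.** Let $\Delta_\varepsilon$ consist of the flights that are longer than $\varepsilon^{-\eta/4}$ or make an angle less than $\varepsilon^{\eta/4}$ with a coordinate axis. Its measure is $O(\varepsilon^{\eta/4})$.

Take $x,x'\notin\Delta_\varepsilon$ with $\operatorname{dist}(x,x')\le\varepsilon$. The lengths of the two flights differ by at most $2\varepsilon$, and their states at equal times are $O(\varepsilon)$ apart. They lie in different unit squares for a total time $O(\varepsilon^{1-\eta/2})$. Hence
$$\|\mathbf f(x)-\mathbf f(x')\|_{\ell^2}\le C\|a\|_{\ell^2}\big(\varepsilon^{3\eta/4}+\varepsilon^{1-\eta/2}\big).$$
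So $f$ is admissible.

**Energy.** Let $\beta_f$ be the cell averages of $f$. The map $(x,s)\mapsto y(x,s)$ sends $d\bar\mu\,ds$ to $\mathfrak m|_{\mathcal K_0}$. Writing $\hat F(t,y)$ for the Fourier transform of $(F_\ell(y))_\ell$, we get
$$\hat\beta_f(t)-\hat\beta(t)=\int\!\!\int_0^\tau(e^{it\cdot c}-1)\,\hat F(t,y)\,ds\,d\bar\mu .$$
By the Hausdorff–Young inequality, $\|\hat F(\cdot,y)\|_{L^{p'}}\le\|a\|_{\ell^p}$, where $p'=p/(p-1)>2$. So for small $\epsilon>0$, the functions $|t|^{-\epsilon}\hat F(t,y)$ are bounded in $L^2(dt)$, uniformly in $y$.

Since $|e^{it\cdot c}-1|/\sqrt{\varrho(t)}\le2|c|^{1-\epsilon}|t|^{-\epsilon}$, Minkowski's inequality gives
$$\mathcal E(\beta_f-\beta)^{1/2}\le C\int\tau^{2-\epsilon}\,d\bar\mu<\infty .$$
Thus $\beta$ has finite energy if and only if $\beta_f$ does.

**Conclusion.** Measure the return times $\mathsf t_j$ in flow time divided by $\bar\tau$. The ergodic theorem still gives the first two relations in (13), and hence (14).

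An unfinished flight contributes at most $f^\#$, which is in $L^2(\mu)$. By Kac's formula, its maximum over an excursion is in $L^2(\mathbb P)$. So this contribution is $o(\sqrt{J(s)})$ almost surely. If the energy is finite, all of (13) therefore holds for the flow, and §4.2 gives (i)–(iii).

Conversely, assume tightness. Apply it to the law of $Y_r(\pi\omega,0)$, with $r$ independent of $\omega$ and uniform on $[0,\inf\tau]$. This law is absolutely continuous with respect to $\mathfrak m$. Since $F$ is bounded, tightness also holds for orbits starting at $(\pi\omega,0)$. The function $H=\langle\tau\rangle/\bar\tau$ satisfies (15), by (Y3). Section 5 then gives $\mathcal E(\beta_f)<\infty$. ∎

The same change of clock proves (i)–(iii) for an admissible $f$ with $\mathcal E(\beta)<\infty$, summed over the collisions up to flow time $\bar\tau s$. This needs no assumption on vertical circles, and it covers the collision counts of [P, Theorem 1.4].

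## 7. The optimal weights

We prove Corollary 3. Let $\delta_\ell$ be the unit mass at $\ell$. We claim that, for large $|\ell|$,
$$\mathcal E(\delta_\ell-\delta_0)=\int\frac{|e^{it\cdot\ell}-1|^2}{\varrho(t)}\,dt\asymp w(\ell)^2.\tag{17}$$

If $d=1$, the region $|t|\le1/|\ell|$ contributes a quantity comparable to $|\ell|/L(|\ell|)$. Its complement contributes at most a constant times that.

If $d=2$, the average of $|e^{it\cdot\ell}-1|^2$ over the circle $|t|=r$ is comparable to $\min(1,r^2|\ell|^2)$. So the integral is comparable to
$$1+\int_{1/|\ell|}^1\frac{dr}{rL(1/r)}.$$
This proves (17) in all four cases.

If $\sum w|\beta|<\infty$ and $\sum\beta=0$, then $\beta=\sum_\ell\beta(\ell)(\delta_\ell-\delta_0)$. Minkowski's inequality and (17) give $\mathcal E(\beta)^{1/2}\le C\sum w|\beta|<\infty$.

For optimality, consider the Banach space of sequences with $\sum w'|\beta|<\infty$ and $\sum\beta=0$. Suppose that $\mathcal E$ is finite on all of it. The seminorms
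$$\beta\mapsto\Big(\int_{|t|>1/k}\frac{|\hat\beta|^2}{\varrho}\,dt\Big)^{1/2},\qquad k\ge1,$$
are continuous and pointwise bounded. The uniform boundedness principle gives $\mathcal E(\beta)^{1/2}\le C\sum w'|\beta|$. Taking $\beta=\delta_\ell-\delta_0$ and using (17), we get $w\le Cw'$, a contradiction.

So some $\beta$ in this space has infinite energy. It lies in $\ell^2$, so $f(x,\ell)=\beta(\ell)$ is admissible. By Theorem 1, (b) fails for $f$. ∎
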